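\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\rt}{rt}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mG}{\mathscr{G}}
\newcommand{\mL}{\mathscr{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fC}{\mathfrak{C}}

\title{Synchronization Against a Bounded Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $k$-synchronization game on a finite automaton, Alice plays letters, Bob plays words of length less than $k$, and Alice tries to make the resulting word a reset word. Lipin and Volkov proved that an $n$-state automaton has a reset word of length less than $n$ if Alice wins against words of unbounded length. We show that winning for $k=n-1$ is enough, whereas winning for $k=n-2$ is not. If Alice wins for some $k$ with $2\le k\le n$, we bound the length of a shortest reset word by $O(n^3/k)$ in general, by $O(n\log n)$ when $n/k$ is bounded, and by the optimal $O(n^2/k)$ when there is a sink. We also show that, for every fixed $k\ge2$, the game may last $\Theta(n^3)$ moves. These results answer three questions of Lipin and Volkov.
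\end{abstract}

\maketitle

\section{Introduction}

\subsection{Synchronizing automata}
A \emph{DFA} $\mA=(Q,\Sigma)$ consists of a finite set $Q$ of states and a finite alphabet $\Sigma$ whose letters act as maps $Q\to Q$. We write $q{\cdot}w$ and $S{\cdot}w$ for the images of a state $q$ and a set $S$ under a word $w$. Throughout, $n:=|Q|\ge3$. A \emph{sink} is a state fixed by every letter.

A word $w$ \emph{merges} $S$ if $|S{\cdot}w|=1$. The \emph{rank} of $w$ is $|Q{\cdot}w|$, and words of rank 1 are \emph{reset words}. If such words exist, $\mA$ is \emph{synchronizing}, and their least length is the \emph{reset threshold} $\rt(\mA)$. The \v{C}ern\'y conjecture asserts that $\rt(\mA)\le(n-1)^2$, a value attained by the automata of~\cite{Cerny}. The best general upper bound is about $0.1654n^3$ \cite{Shitov}; see~\cite{Szykula} for a recent survey. For DFAs with a sink, the exact bound is $\binom n2$ \cite{Rystsov}.

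\subsection{Synchronization games}
Games in which one player tries to reset a DFA and the other resists were studied by Fominykh, Martyugin, and Volkov~\cite{FMV}; see also~\cite{FHHV}. We use the version of Lipin and Volkov~\cite{LV}. Let $k$ be a positive integer or the symbol $\omega$, and let $\Sigma^{<k}$ be the set of words of length less than $k$, with $\Sigma^{<\omega}:=\Sigma^*$. The \emph{$k$-game} starts with a token on every state. The players alternate: Alice applies a letter to all tokens, and Bob applies a word from $\Sigma^{<k}$, possibly empty. Alice wins once all tokens share a state. We measure the length of a game by the number of her moves.

If Alice has a winning strategy, $\mA$ is an \emph{$A_k$-automaton}; this does not depend on who starts. The condition gets stronger as $k$ grows, and for $k=1$ it just says that $\mA$ is synchronizing. Let $\fC_k(n)$ be the largest reset threshold of an $n$-state $A_k$-automaton, and let $\fC^0_k(n)$ be the same maximum over automata with a sink.

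The main theorem of~\cite{LV}, Theorem~3.6, says that Alice wins the $\omega$-game on every $A_\omega$-automaton within $n-1$ moves, so that $\fC_\omega(n)=n-1$. Among $n$-state DFAs, the $A_k$-automata coincide with the $A_\omega$-automata precisely when $k\ge\binom n2$ \cite[Theorem~5.2]{LV}, so the theorem applies only in that range. For automata with a sink, the corresponding range is $k\ge n-1$ \cite[Proposition~5.1]{LV}. In the other direction, for $1\le k\le n-2$, the automata $\mL^k_{n-k-1}$ of \cite[Section~3.4]{LV} show that
\begin{equation}\label{eq:lower}
\fC_k(n)\ge\fC^0_k(n)\ge\sum_{q=1}^{n-1}\left\lceil\frac qk\right\rceil\ge\frac{n(n-1)}{2k}.
\end{equation}
Outside the two ranges above, we know of no earlier upper bounds on $\fC_k(n)$ or $\fC_k^0(n)$ that improve on those for $k=1$.

\subsection{Our contribution}
We determine exactly when the bound $n-1$ holds:
\[
\fC_k(n)=n-1\quad\text{if and only if}\quad k\ge n-1
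\]
(Corollary~\ref{cor:threshold}). This answers Questions~1 and~2 of~\cite{LV} in the affirmative. It follows from Theorem~\ref{thm:main}, which contains the main theorem of~\cite{LV} as a special case.

Below this threshold, Theorem~\ref{thm:bounds} gives, for $2\le k\le n$,
\[
\fC^0_k(n)=\Theta(n^2/k),\qquad \fC_k(n)=O(n^3/k),\qquad \fC_k(n)\le(2n/k)^{O(n/k)}\,n\log n.
\]
Thus \eqref{eq:lower} has the right order for all such $k$ when there is a sink, and it is within a logarithmic factor of the truth for all automata when $n/k$ is bounded. We do not obtain $\fC_k(n)=O(n^2/k)$ in general.

Finally, for every fixed $k\ge2$, we construct $A_k$-automata on which Bob holds out for $\Omega(n^3)$ moves (Theorem~\ref{thm:cubic}). This matches the upper bound of \cite[Corollary~2.4]{LV} and answers Question~4 of~\cite{LV}. The previous lower bounds were quadratic.

\subsection{Prerequisites}
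Besides \eqref{eq:lower}, the proofs use two elementary lemmas of~\cite{LV} and one theorem of Berlinkov and Szyku{\l}a~\cite{BS}, each stated where it is needed. The idea of tracking spanning trees of pairs of states comes from~\cite{LV}. We combine it with the ascending chain argument familiar from linear-algebraic work on synchronization, such as~\cite{Kari}.

\section{Pairs and equivalences}

\subsection{Notation}
A \emph{pair} is a set $\{p,q\}\subseteq Q$; it is \emph{trivial} if $p=q$. It \emph{lies in} an equivalence $\theta$ on $Q$ if $(p,q)\in\theta$. We regard a set $E$ of pairs as a graph on $Q$ and write $\langle E\rangle$ for the equivalence whose classes are its components. The join of equivalences is denoted by $\vee$, and $\dim\theta$ is $n$ minus the number of classes of $\theta$.

We write $\theta{\cdot}w\subseteq\eta$ if $(p{\cdot}w,q{\cdot}w)\in\eta$ for all $(p,q)\in\theta$. Let $\theta^+$ be the least equivalence that contains $\theta$ and satisfies $\theta{\cdot}a\subseteq\theta^+$ for all $a\in\Sigma$. If $\theta^+=\theta$, then $\theta$ is a \emph{congruence}. We use the following facts freely.
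\begin{itemize}
\item If $\eta=\theta\vee\langle E\rangle$, then $\eta=\theta\vee\langle E'\rangle$ for some $E'\subseteq E$ with $|E'|=\dim\eta-\dim\theta$.
\item We have $\langle E\rangle{\cdot}w\subseteq\eta$ as soon as $\pi{\cdot}w$ lies in $\eta$ for each $\pi\in E$.
\item The equivalence $\langle E\rangle^+$ is generated by $E$ and its images under the letters. In particular, $\theta\mapsto\theta^+$ is monotone and commutes with joins.
\end{itemize}

\subsection{Two consequences of Alice's win}
Bob wins if he can keep two tokens apart forever. Both lemmas below express that he cannot.

\begin{lemma}\label{lem:congruence}
Let $\theta\ne Q\times Q$ be a congruence of an $A_k$-automaton. There is a pair $\rho$, not lying in $\theta$, such that for every $w\in\Sigma^{<k}$, some letter sends $\rho{\cdot}w$ to a pair lying in $\theta$.
\end{lemma}

\begin{proof}
Otherwise, for each pair $\rho$ outside $\theta$, there is $w_\rho\in\Sigma^{<k}$ such that $\rho{\cdot}w_\rho a$ is outside $\theta$ for every letter $a$. Bob, moving first, picks two tokens in different classes and plays $w_\rho$ whenever they occupy $\rho$. They are then in different classes after each move of Alice, so Bob wins.
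\end{proof}

Call a set $\cP$ of nontrivial pairs \emph{closed} if every letter sends each of its members to a member of $\cP$ or to a trivial pair. The next lemma is a form of the marking procedure of \cite[Algorithm~1]{LV}.

\begin{lemma}\label{lem:order}
Every closed set $\cP$ in an $A_k$-automaton can be listed as $\pi_1,\dots,\pi_N$, with associated letters $a_1,\dots,a_N$, so that for all $i$ and all $w\in\Sigma^{<k}$, the pair $\pi_i{\cdot}a_iw$ is trivial or equals $\pi_h$ for some $h<i$.
\end{lemma}

\begin{proof}
Suppose that $\pi_1,\dots,\pi_{i-1}$ have been chosen and the set $H$ of the remaining members of $\cP$ is nonempty. If for all $\pi\in H$ and $a\in\Sigma$ there were $w\in\Sigma^{<k}$ with $\pi{\cdot}aw\in H$, Bob could return two tokens to $H$ after each move of Alice. Hence some $\pi\in H$ and $a\in\Sigma$ admit no such $w$. Put $\pi_i:=\pi$ and $a_i:=a$.
\end{proof}

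\section{Synchronization speed}

\subsection{Reset thresholds of $A_{n-1}$-automata}
Bob may need very long words to bring two tokens to a prescribed pair. However, the congruence generated by a pair is already spanned by its images under words of length at most $n-2$. Alice merges the edges of such a spanning forest, starting with the one that is farthest from the generating pair.

\begin{theorem}\label{thm:main}
Let $\mA$ be an $n$-state $A_k$-automaton. Suppose that $j$ is a positive integer with $(n-2)j<k$, or that $j=k=\omega$. Then Alice wins the $j$-game on $\mA$ in at most $n-1$ moves.
\end{theorem}

\begin{proof}
Let $\theta\ne Q\times Q$ be a congruence, and take $\rho$ from Lemma~\ref{lem:congruence}. Put $\eta_0:=\theta$ and
\[
\eta_r:=\theta\vee\langle\rho{\cdot}w: w\in\Sigma^{<r}\rangle\qquad(r\ge1).
\]
Then $\eta_0\ne\eta_1$, and $\eta_{r+1}=\eta_r^+$ for $r\ge1$. So the chain $\eta_0\subset\eta_1\subseteq\cdots$ grows strictly until it reaches a congruence $\theta'$. Let $m:=\dim\theta'-\dim\theta$; note that $1\le m\le n-1$.

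Choose pairs $\rho{\cdot}w_1,\dots,\rho{\cdot}w_m$ that generate $\theta'$ together with $\theta$, listing first those needed to pass from $\eta_0$ to $\eta_1$, then those needed to pass from $\eta_1$ to $\eta_2$, and so on. Every stage contributes at least one pair, and stage $r$ uses words of length less than $r$. Therefore $|w_t|\le t-1$ for all $t$.

We claim that if all tokens lie in one $\theta'$-class at Alice's turn, she can bring them into one $\theta$-class in $m$ moves. For $t=1,\dots,m$, let $h_t$ be the word played by both players from that moment until just before her $t$-th move. If $j$ is finite, then $|h_t|\le(t-1)j$, whence
\[
|w_{m-t+1}h_t|\le m-t+(t-1)j\le(m-1)j\le(n-2)j<k.
\]
Thus $w_{m-t+1}h_t\in\Sigma^{<k}$, which also holds if $j=k=\omega$. By the choice of $\rho$, some letter sends $\rho{\cdot}w_{m-t+1}h_t$ to a pair lying in $\theta$, and Alice plays it. Since $\theta$ is a congruence, the images of this pair stay in $\theta$. Hence the word $h$ played up to and including her $m$-th move satisfies $\theta'{\cdot}h\subseteq\theta$. This proves the claim. Bob's reply keeps the tokens in one $\theta$-class.

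Start with the equality relation and iterate $\theta\mapsto\theta'$. This gives a chain of congruences $\theta_0\subset\theta_1\subset\dots\subset\theta_\ell=Q\times Q$. Applying the claim from the top of the chain to the bottom, Alice wins in $\sum_i(\dim\theta_{i+1}-\dim\theta_i)=n-1$ moves.
\end{proof}

\begin{corollary}\label{cor:threshold}
Every $n$-state $A_{n-1}$-automaton has a reset word of length at most $n-1$. Moreover, $\fC_k(n)=n-1$ if and only if $k\ge n-1$.
\end{corollary}

\begin{proof}
Take $j=1$ in Theorem~\ref{thm:main}. Bob's words are then empty, so Alice's letters form a reset word. The value $n-1$ is attained for every $k$ by the one-letter DFA whose digraph is a path ending in a sink. For $k\le n-2$, the sum in \eqref{eq:lower} is at least $n$.
\end{proof}

\begin{remark}
The case $j=k=\omega$ of Theorem~\ref{thm:main} is \cite[Theorem~3.6]{LV}.
\end{remark}

\subsection{Merging many tokens at once}
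When $k$ is smaller than $n-1$, there is no time to treat a whole spanning tree. We can still treat about $k/4$ pairs together. There is no Bob in this subsection: his allowance of $k-1$ letters is spent on the other pairs.

Fix an $A_k$-automaton with $2\le k<\omega$, and put
\[
s:=\left\lfloor\frac{k+2}4\right\rfloor,\qquad\text{so that}\quad 1\le s<k,\quad 4s-2\le k,\quad s\ge\frac{k-1}4.
\]
Fix a closed set $\cP$, listed as in Lemma~\ref{lem:order}. For $0\le i\le N$ and $r\ge0$, define
\[
X_{i,r}:=\{\pi_h{\cdot}a_hw: 1\le h\le i,\ |w|\le r\},\qquad\theta_{i,r}:=\langle X_{i,r}\rangle,\qquad D_i:=\dim\theta_{i,s}.
\]
These objects grow with $i$ and $r$. Moreover, $\theta_{0,r}$ is the equality relation, $\theta_{i,r+1}=\theta_{i,r}^+$, and a word $w$ maps $X_{i,r}$ into $X_{i,r+|w|}$. We call $i$ the \emph{level}.

\begin{lemma}\label{lem:refresh}
Let $E$ be a set of pairs.
\begin{enumerate}
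\item[\rm(a)] If $E\subseteq\cP$, then some word of length at most $|E|$ sends each pair of $E$ to a trivial pair or into $X_{N,|E|}$.
\item[\rm(b)] If $E\subseteq X_{i,r}$, where $i\ge1$ and $r+|E|\le k$, then some word of length at most $|E|$ sends each pair of $E$ to a trivial pair or into $X_{i-1,|E|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the pairs of $E$ one after another. If the current image of the pair under treatment is trivial, do nothing. If it is $\pi_h$, apply $a_h$, which moves it into $X_{h,0}$. Fewer than $|E|$ letters follow, and this proves~(a). In~(b), fewer than $|E|$ letters precede the treatment of any pair, so its image then belongs to $X_{i,k-1}$. By Lemma~\ref{lem:order}, this forces $h<i$.
\end{proof}

The key point is that the cost of going down one level is governed by the single number $D_i-D_{i-1}$, however large $r$ is.

\begin{lemma}\label{lem:step}
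Let $i\ge1$, $r\ge s$, and $y:=D_i-D_{i-1}<s$. Then $\theta_{i,r}{\cdot}w\subseteq\theta_{i-1,r+2y}$ for some word $w$ of length at most $y$.
\end{lemma}

\begin{proof}
The $y+2$ equivalences $\theta_{i,t}\vee\theta_{i-1,s}$ with $s-y-1\le t\le s$ form a chain between $\theta_{i-1,s}$ and $\theta_{i,s}$. Their dimensions take at most $y+1$ values, so two consecutive ones coincide. Hence there is $t$ with $s-y-1\le t<s$ such that
\begin{equation}\label{eq:stall}
\theta_{i,t+1+d}\subseteq\theta_{i,t}\vee\theta_{i-1,s+d}
\end{equation}
holds for $d=0$. It then holds for all $d\ge0$ by induction. Indeed, applying ${}^+$ to \eqref{eq:stall} and then using the case $d=0$ gives
\[
\theta_{i,t+2+d}\subseteq\theta_{i,t+1}\vee\theta_{i-1,s+d+1}\subseteq\theta_{i,t}\vee\theta_{i-1,s+d+1}.
\]

Choose $E\subseteq X_{i,s}$ with $|E|=y$ and $\theta_{i,s}=\theta_{i-1,s}\vee\langle E\rangle$. Take $d:=r-t-1\ge0$ in \eqref{eq:stall}. Since $t<s$ and $s+d\le r+y$, we get
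\[
\theta_{i,r}\subseteq\langle E\rangle\vee\theta_{i-1,r+y}.
\]
As $s+y\le2s-1\le k$, Lemma~\ref{lem:refresh}(b) provides a word $w$ with $|w|\le y$ and $\langle E\rangle{\cdot}w\subseteq\theta_{i-1,y}$. The same word maps $\theta_{i-1,r+y}$ into $\theta_{i-1,r+2y}$.
\end{proof}

\begin{proposition}\label{prop:batch}
Let $\mA$ be an $n$-state $A_k$-automaton with $2\le k<\omega$.
\begin{enumerate}
\item[\rm(a)] If $\mA$ has a sink, then any $s$ or fewer states can be sent to the sink by one word of length at most $2(n-1)+s$.
\item[\rm(b)] Let $k\le n$ and $B:=\lceil2n/s\rceil$. Every nonempty $S\subseteq Q$ has a subset of size at least $|S|/B^B$ that is merged by a word of length at most $2(n-1)+s$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first describe a procedure common to both parts. It follows a collection of tokens, counted individually even when they share a state. To \emph{select} a connected set $E$ of at most $s$ pairs means to go on following only the tokens that stand on the vertices of $E$. (A single vertex counts as a connected set.)

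The procedure begins by selecting some $E\subseteq\cP$ and applying Lemma~\ref{lem:refresh}(a). After at most $s$ letters, the followed tokens lie in one class of $\theta_{N,s}$.

Then it works in rounds. Suppose that the followed tokens lie in one class of $\theta_{i,s}$, and let $i'\ge0$ be least with $D_i-D_{i'}<s$. Apply Lemma~\ref{lem:step} at the levels $i,i-1,\dots,i'+1$ in turn. This takes at most $D_i-D_{i'}$ letters and brings the tokens into one class of
\[
\theta_{i',\,s+2(D_i-D_{i'})}\subseteq\theta_{i',3s-2}.
\]
If $i'=0$, the followed tokens are merged, and the procedure stops. Otherwise, select some $E\subseteq X_{i',3s-2}$ and apply Lemma~\ref{lem:refresh}(b), which is allowed since $4s-2\le k$. The tokens still followed now lie in one class of $\theta_{i'-1,s}$, and the next round begins.

In a round other than the last, $D_i-D_{i'-1}\ge s$ by the choice of $i'$. Such a round therefore uses at most $(D_i-D_{i'})+s\le2(D_i-D_{i'-1})$ letters. The last round uses at most $D_i$ letters. Since $D_N\le n-1$, the whole word has length at most $s+2(n-1)$, and there are at most $1+(n-1)/s$ selections. It remains to specify $\cP$ and the selections.

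\smallskip
(a) Let $0$ be the sink and $\cP:=\{\{q,0\}:q\ne0\}$, a closed set. Follow the tokens on the given states and on $0$. All nontrivial pairs in $X_{i,r}$ contain $0$, so a state $q\ne0$ is $\theta_{i,r}$-equivalent to $0$ only if $\{q,0\}\in X_{i,r}$. Hence we can always select the set of all pairs $\{q,0\}$ such that $q\ne0$ carries a followed token. No token is ever abandoned.

\smallskip
(b) Let $\cP$ consist of all nontrivial pairs, and follow the tokens on $S$. At the start, select a path through $\min\{|S|,s+1\}$ of them. This keeps at least a $1/B$ fraction.

At each later selection, the followed tokens lie in one component of the graph $X_{i',3s-2}$. A walk around a spanning tree of this component visits all its vertices and has fewer than $2n$ edges. Cut it into at most $B$ walks with at most $s$ edges each. One of them visits at least a $1/B$ fraction of the followed tokens, and we select its edges. As $s\le n$, there are at most $1+(n-1)/s\le B$ selections, so at least $|S|/B^B$ tokens are followed to the end.
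\end{proof}

\subsection{Reset thresholds of $A_k$-automata with $k\le n$}
We need two known facts.

The \emph{2-subset automaton} $\mA^{[2]}$ has as its states the nontrivial pairs of $\mA$ and a sink that stands for all trivial pairs. If $\mA$ is an $A_k$-automaton, then so is $\mA^{[2]}$ \cite[Lemma~4.2]{LV}.

Next, suppose that a synchronizing $n$-state DFA $\mA$ has a word $w$ of rank $r$. By \cite[Theorem~2]{BS}, there is $d<n$ such that $\rt(\mA)$ is at most $(|w|+d)\frac{r^3-r}6-d$ if $r\ge4$, and at most $|w|+(|w|+d)(r-1)^2$ if $r\le3$. In both cases,
\begin{equation}\label{eq:BS}
\rt(\mA)\le(|w|+n)r^3.
\end{equation}

\begin{theorem}\label{thm:bounds}
Let $2\le k\le n$ and $M:=n/k$. Then
\begin{enumerate}
\item[\rm(i)] $\displaystyle\frac{n(n-1)}{2k}\le\fC_k^0(n)\le\frac{8n^2}{k-1}+4n$;
\item[\rm(ii)] $\displaystyle\fC_k(n)\le\frac{4n^3}{k-1}+n^2$;
\item[\rm(iii)] $\fC_k(n)\le80\,(17M)^{68M}\,n\ln n$.
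\end{enumerate}
\end{theorem}

\begin{proof}
Note that $(k-1)/4\le s\le n$.

(i) The lower bound is \eqref{eq:lower} for $k\le n-2$. For $k\ge n-1$, it is witnessed by a path ending in a sink. For the upper bound, send the tokens to the sink $s$ at a time by Proposition~\ref{prop:batch}(a). The total length is at most
\[
\left(\frac ns+1\right)(2n+s)=\frac{2n^2}s+3n+s\le\frac{8n^2}{k-1}+4n.
\]

(ii) Proposition~\ref{prop:batch}(a), applied to $\mA^{[2]}$, shows that any $s$ or fewer pairs of $\mA$ can all be made trivial by one word of length at most $n(n-1)+s\le n^2$. Taking these pairs along a path, we can merge any $s+1$ or fewer states by such a word. At most $n/s+1$ repetitions reset $\mA$.

(iii) Since $s\ge k/8$, we have $B\le16M+1\le17M$. Put $\beta:=B^B$. If $|S|\ge2\beta$, Proposition~\ref{prop:batch}(b) gives a word $u$ with $|u|\le3n$ and
\[
|S{\cdot}u|\le|S|-\frac{|S|}\beta+1\le\left(1-\frac1{2\beta}\right)|S|.
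\]
Starting from $Q$ and repeating this at most $\lceil2\beta\ln n\rceil\le3\beta\ln n$ times, we obtain a word of rank less than $2\beta$ and length at most $9\beta n\ln n$. By \eqref{eq:BS},
\[
\rt(\mA)\le10\beta n\ln n\cdot(2\beta)^3=80B^{4B}n\ln n.\qedhere
\]
\end{proof}

\begin{remarks}
1. For each fixed $k\ge26$ and large $n$, part~(ii) is below the general bound of~\cite{Shitov}.

2. Part~(iii) gives $\fC_k(n)=O(n\log n)$ whenever $k\ge\delta n$ for a fixed $\delta>0$. It also yields an absolute constant $C$ such that, for large $n$, the \v{C}ern\'y conjecture holds for all $A_k$-automata with $k\ge Cn\ln\ln n/\ln n$.
\end{remarks}

\section{Lengths of synchronization games}

\subsection{The construction}
Theorem~\ref{thm:main} gives a short game when Bob is much weaker than the opponent Alice can beat. If he plays at full strength, the general bound is $\binom n2(n-2)+1$ moves \cite[Corollary~2.4]{LV}. We show that its order cannot be improved for any fixed $k\ge2$. In our automata, Bob forces Alice to run a two-digit counter through almost all its values for each merging.

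Let $k,R,m\ge2$ be integers. The DFA $\mG^k_{R,m}$ has $n=2kR+m+1$ states: the \emph{row states} $v_j^t$ and the \emph{clock states} $u_l^t$, where $1\le j,l\le R$ and $0\le t\le k-1$, and the \emph{storage states} $z_0,\dots,z_m$. The superscript $t$ is the \emph{age}. The letters are $b$, $c$, and $d_i,e_i$ for $0\le i\le m$. They act as follows, fixing every storage state not mentioned.
\begin{itemize}
\item The letter $e_i$ swaps $z_0$ with $z_i$. It raises by one the age of every row or clock state whose age is below $k-1$, and fixes those of age $k-1$.
\item The letter $b$ sends $v_j^t$ to $v_j^0$ and $u_l^t$ to $u^0_{\max\{l-1,1\}}$.
\item The letter $c$ sends $v_j^t$ to $v_{j-1}^0$ for $j>1$, and sends both $v_1^t$ and $u_1^t$ to $u_R^0$. For $l>1$, it sends $u_l^t$ to $u_l^0$ if $t<k-1$, and to $z_0$ if $t=k-1$.
\item The letter $d_i$ sends $z_i$ to $v_R^0$ and every clock state to $u_1^0$. It sends $v_j^t$ to $v_j^0$ if $t<k-1$, and to $z_0$ if $t=k-1$.
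\end{itemize}
We speak of row tokens and clock tokens, and call the subscripts $j$ and $l$ their \emph{indices}. Such a token is \emph{expelled} when it is sent to $z_0$. This can happen only at age $k-1$. Therefore
\begin{equation}\label{eq:safe}
\text{no word of length less than $k$ expels a token that starts at age $0$.}
\end{equation}

\subsection{The strategies of the players}

\begin{proposition}\label{prop:Alice}
The DFA $\mG^k_{R,m}$ is an $A_k$-automaton.
\end{proposition}

\begin{proof}
By \cite[Lemma~2.3]{LV}, it suffices to show that Alice can merge any two tokens $x$ and $y$.

She first turns $x$ into a clock token, playing $d_i$ if $x$ is on $z_i$, and $c$ if $x$ is a row token. After each such move, $x$ has age 0, so Bob cannot expel it, by \eqref{eq:safe}. No letter raises the index of a row token. Hence $x$ is a clock token at some turn of Alice.

If $y$ is then on $z_i$, she plays $d_i$, which makes $y$ a row token and leaves $x$ a clock token. While $y$ is a row token of index $j$ and $x$ is a clock token of index $l$, she plays $b$ if $l>1$, and $c$ if $l=1$. After each of these moves, both tokens have age 0, so neither is ever expelled. As long as $y$ remains a row token, her letters $b$ and $c$ decrease $Rj+l$, and no letter of Bob increases it. Thus, at some turn of Alice, both tokens are clock tokens, and $d_0$ merges them.
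\end{proof}

\begin{proposition}\label{prop:Bob}
In the $k$-game on $\mG^k_{R,m}$, Bob can force Alice to make at least $(m-1)R(R-1)$ moves.
\end{proposition}

\begin{proof}
Bob pays attention only to the $m$ tokens that start on $z_1,\dots,z_m$, and we ignore all others. If he moves first, he passes. He maintains the following condition at each turn of Alice:
\begin{quote}
$z_0$ is empty, there is at most one row token and at most one clock token, and these have age $k-1$.
\end{quote}

Consider Alice's move from such a position. The letters $b$ and $e_i$ merge no tokens. A letter $d_i$ expels the row token, if there is one, to the empty state $z_0$, and may create a new row token; it merges no tokens either. The letter $c$ expels the clock token unless its index is 1, and turns a row token of index 1 into a clock token. So, in every case, at most one row token and at most one clock token remain. Two tokens merge only when Alice plays $c$ with a row token and a clock token both of index 1.

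Bob replies with $e_ie_0^{k-2}$. He takes $i=0$ if $z_0$ is empty. Otherwise he chooses an empty $z_i$, which exists because there are at most $m$ tokens. This word restores the condition, merges no tokens, and changes no index.

Now consider a move that merges a row token $y$ with a clock token $x$. Its \emph{period} consists of Alice's moves after $y$ last arrived at $v_R^0$ from storage, up to and including the merging move. No letter $d_i$ occurs in the period, as it would expel $y$. The letter $c$ occurs exactly $R$ times. A new clock token can arise only from a row token, and $y$ is the only row token during the period, so $x$ is a clock token throughout. Consequently, $x$ has index 1 before each occurrence of $c$, and index $R$ after it. Between two consecutive occurrences of $c$, Alice must therefore play $b$ at least $R-1$ times. The period thus contains at least $R+(R-1)^2>R(R-1)$ moves.

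Alice needs $m-1$ mergings. Their periods are disjoint, since there is never more than one row token.
\end{proof}

\begin{theorem}\label{thm:cubic}
For all integers $k\ge2$ and $n\ge6k$, there is an $n$-state $A_k$-automaton on which Alice needs at least $n^3/(432k^2)$ moves to win the $k$-game. In particular, for fixed $k\ge2$, the maximum length of an optimally played $k$-game on an $n$-state $A_k$-automaton is $\Theta(n^3)$.
\end{theorem}

\begin{proof}
Take $R:=\lfloor n/(3k)\rfloor\ge2$ and $m:=n-1-2kR$. Then $R(R-1)\ge R^2/2\ge n^2/(72k^2)$ and $m-1\ge n/3-2\ge n/6$. Apply Propositions~\ref{prop:Alice} and~\ref{prop:Bob}. The matching upper bound is \cite[Corollary~2.4]{LV}.
\end{proof}

\begin{remark}
For $k=2$, each reply of Bob is a single letter. So the cubic bound of \cite[Corollary~3]{FMV} for the original game, in which Bob must answer with exactly one letter, also has the right order.
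\end{remark}

\section{Conclusion and future work}

The bound $n-1$ on reset thresholds holds precisely from level $k=n-1$ of the hierarchy onwards. We have also found the order of the maximum reset threshold for every $k$ in the presence of a sink, and the order of the maximum game length for every fixed $k\ge2$. The main remaining problem is to drop the sink from Theorem~\ref{thm:bounds}(i).

\begin{question}
Is $\fC_k(n)=O(n^2/k)$ for all $2\le k\le n$?
\end{question}

For fixed $k$, our upper bound is still cubic. The loss occurs in Proposition~\ref{prop:batch}(b). Without a sink, the followed tokens may be connected only by a tree with far more than $k$ edges, and most of them are then abandoned. The same loss causes the logarithm in Theorem~\ref{thm:bounds}(iii), so the following special case is open as well.

\begin{question}
Is $\fC_k(n)=O(n)$ whenever $k\ge\delta n$ for a fixed $\delta$ with $0<\delta<1$?
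\end{question}

For automata with a sink, Lipin and Volkov conjecture that the sum in \eqref{eq:lower} is the exact value when $k$ divides $n-1$. Theorem~\ref{thm:bounds}(i) confirms this only up to a constant factor.

\end{document}
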